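\documentclass{amsart}

\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Radial Foliated Spaces and Open Books]{A Short Proof that Radial Foliated Spaces in Dimension Three are Open Books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A germ of foliated space is radial when a sequence of blowing-ups, subject to a condition on its first center, leaves neither singular points nor tangencies with the dicritical components of the divisor. Cano and Molina-Samper proved that the singular radial foliated spaces over $(\mathbb C^3,\mathbf 0)$ are the ``open books''. We give a short proof of their theorem by means of intersection numbers. The main step compares the Baum-Bott formula with the adjunction formula on a single ruled surface.
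\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
One blowing-up separates the lines through the origin of $\mathbb C^2$ and turns them into a regular foliation, transverse to the exceptional curve. The same happens to the planes of $\mathbb C^3$ containing a fixed axis, when the axis is taken as center. These planes are the pages of the ``open book''
$$
ydz-zdy=0.
$$

Cano and Molina-Samper \cite{CM} proved the converse: no other singular germ of codimension one foliation in dimension three becomes regular, and has normal crossings with the divisor, after a ``controlled'' sequence of blowing-ups. They also showed by examples that the control cannot be dropped. Our purpose is to give a simpler proof of their result, stated below as Theorem \ref{main}.

The difficulty is to exclude compact curves as centers of blowing-up. In \cite{CM} one starts from the first compact curve in the singular locus and follows it up to the end of the sequence. This requires explicit neighbourhoods of the successive curves (Hirzebruch tubes), a classification of radial foliations on Hirzebruch surfaces and a study of vertical blowing-ups. Here we look only at the \emph{last} compact curve that is blown up. We compute the self-intersection of a section of its exceptional divisor in two ways, from the foliation and from the canonical divisor of the ambient space, and the results are incompatible. None of those three tools is needed, and we do not have to know the genus of the curve. Moreover, one inequality between intersection numbers (Lemma \ref{lem:drop}) shows that both the exceptional components and the control component are dicritical. It replaces the theory of equireduction points of \cite{CM} and the second use of vertical blowing-ups made there.

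We use no result of \cite{CM}, but we owe to that paper the plan of the proof: dicriticalness, restriction to the components of the divisor, absence of compact centers and search for a cart-wheel section. The use of dicritical corners, the application of the Baum-Bott formula to compact exceptional divisors and the final choice of coordinates are also found there. Lemma \ref{lem:leaf} is the classical regular case of the Camacho-Sad formula \cite{CS}; for its use against a contracted divisor, compare \cite[Lemma 2.17]{Fig}. Computations with the Chern numbers of a foliated surface, like ours, are basic in Brunella's study of regular foliations \cite{Bru97}. The passage from a plane section to the whole germ is Kupka's argument \cite{Kup}.

\section{Radial Foliated Spaces}
In this section we recall the terminology of \cite{CM} and state the theorem.

A \emph{foliated space} $\mathcal M=(M,E,\mathcal F)$ consists of a complex manifold, a normal crossings divisor and a singular holomorphic foliation of codimension one. Locally, $\mathcal F$ is generated by a $1$-form $\omega$ with $\omega\wedge d\omega=0$, whose zero set $\operatorname{Sing}(\mathcal F)$ has codimension at least two. A connected submanifold is \emph{invariant} if the restriction (that is, the pull-back) of $\omega$ to it vanishes. The components of $E$ that are not invariant are called \emph{dicritical}, and $E_{\operatorname{dic}}$ is their union. A point is \emph{simple regular} if, in some coordinates centered at it, $\mathcal F$ is generated by $dx_1$ and $E$ is a union of coordinate hyperplanes.

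A blowing-up $\pi:\mathcal M'\to\mathcal M$ is \emph{admissible} if its center $Y$ is non-singular, irreducible, invariant and has normal crossings with $E$. Here $E'=\pi^{-1}(E\cup Y)$ and $\mathcal F'$ is the transformed foliation. We call $\pi$ \emph{dicritical} if $\pi^{-1}(Y)$ is dicritical.

\begin{definition}
A \emph{resolution sequence} for $\mathcal M_0=((\mathbb C^3,\mathbf 0),E^0,\mathcal F_0)$ is a sequence of admissible blowing-ups
\begin{equation}\label{eq:sequence}
\mathcal M_0\stackrel{\pi_1}{\longleftarrow}\mathcal M_1\stackrel{\pi_2}{\longleftarrow}\cdots\stackrel{\pi_n}{\longleftarrow}\mathcal M_n,\qquad \mathcal M_j=(M_j,E^j,\mathcal F_j),
\end{equation}
such that every point of $M_n$ is simple regular. We write $Y_j\subset M_j$ for the center of $\pi_{j+1}$. The sequence is \emph{controlled} if the ideals of $Y_0$ and of the components of $E^0$ together generate the maximal ideal at the origin. The germ $\mathcal M_0$ is \emph{radial} if it has a resolution sequence that is empty or controlled.
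\end{definition}

Control is automatic when $Y_0$ is the origin. When $Y_0$ is a curve, it means that some component of $E^0$, the \emph{control component}, is transverse to $Y_0$.

\begin{theorem}[Cano and Molina-Samper]\label{main}
Let $\mathcal M_0=((\mathbb C^3,\mathbf 0),E^0,\mathcal F_0)$ be a foliated space with $\operatorname{Sing}(\mathcal F_0)\neq\emptyset$. The following properties are equivalent:
\begin{enumerate}
\item $\mathcal M_0$ is radial.
\item In suitable coordinates $x,y,z$, the form $ydz-zdy$ generates $\mathcal F_0$ and $E^0\subset(xyz=0)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rk:adjusted}
To prove that (1) implies (2), we may assume that all the centers are points or curves. Indeed, if $Y_0$ is a surface, control forces $E^0\cup Y_0$ to have three components. We then replace $E^0$ by this divisor, for which every sequence is controlled. Now a blowing-up centered at a surface only enlarges the divisor, and all such steps can be deleted. At least one step remains, since $\mathcal F_0$ is singular.
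\end{remark}

\section{Degrees of the Normal Bundle}
This section collects some standard facts, in ambient dimension two or three. We write $K$ for the canonical class and $\chi$ for the topological Euler characteristic.

\subsection{Compact Curves}
The local generators of $\mathcal F$ glue to a section of $\Omega^1_M\otimes\mathcal N$, where the line bundle $\mathcal N$ is the \emph{normal bundle} of $\mathcal F$. Restricting this section to a non-singular compact curve $C$ that is not invariant, we get
\begin{equation}\label{eq:transverse}
\mathcal N\cdot C\geq\chi(C),\quad\text{with equality if $C$ is everywhere transverse to $\mathcal F$.}
\end{equation}

\begin{lemma}\label{lem:leaf}
Let $D$ be a non-singular invariant hypersurface and let $L\subset D$ be a compact curve disjoint from $\operatorname{Sing}(\mathcal F)$. Then $D\cdot L=\mathcal N\cdot L=0$.
\end{lemma}
\begin{proof}
Near $L$, the foliation is given by local submersions $f_\alpha$ that are equations of $D$. They satisfy $f_\alpha=\varphi_{\alpha\beta}(f_\beta)$. On $D$, the cocycles $f_\alpha/f_\beta$ of $\mathcal O(D)$ and $df_\alpha/df_\beta$ of $\mathcal N$ are both equal to $\varphi_{\alpha\beta}'(0)$. A line bundle with locally constant transition functions has degree zero.
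\end{proof}

\subsection{Dicritical Blowing-ups}
Let $\pi:\mathcal M'\to\mathcal M$ be an admissible blowing-up whose center has codimension at least two. Let $m$ be the vanishing order of $\pi^*\omega$ along the exceptional divisor $S$, so that $\mathcal N'=\pi^*\mathcal N\otimes\mathcal O(-mS)$. For a projective line $L$ in a fiber of $\pi$ we have
\begin{equation}\label{eq:line}
S\cdot L=-1,\qquad \mathcal N'\cdot L=m.
\end{equation}

\begin{lemma}\label{lem:order}
If $\pi$ is dicritical, then $m\geq1$. If moreover the center is a point $P$ and $m=2$, then $\omega$ vanishes at $P$ and its linear part is $ydz-zdy$ in suitable coordinates.
\end{lemma}
\begin{proof}
Since the center is invariant, the restriction of $\pi^*\omega$ to $S$ is zero. Hence $m=0$ would make $S$ invariant.

Suppose that the center is a point, and let $\sum A_idx_i$ be the initial part of $\omega$, with the $A_i$ homogeneous of degree $\nu$. Put $H=\sum x_iA_i$. In the chart $x_1=t$, $x_i=tu_i$ we have
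$$
\pi^*\omega=t^\nu\big(H(1,u)+O(t)\big)dt+t^{\nu+1}\sum_{i\geq2}\big(A_i(1,u)+O(t)\big)du_i.
$$
As $t=0$ is not invariant, we get $H=0$ and $m=\nu+1$. If $m=2$, the $A_i$ are therefore linear, with a non-zero skew-symmetric matrix. This matrix has rank two.
\end{proof}

\subsection{Cart-Wheel Singularities on Compact Surfaces}
A $1$-form on a surface has a \emph{cart-wheel singularity} at $P$ if it vanishes at $P$ and its linear part is a non-zero multiple of $ydz-zdy$. This does not depend on the coordinates.

\begin{lemma}\label{lem:BB}
Let $\mathcal N$ be the normal bundle of a foliation with only cart-wheel singularities on a compact surface $S$. Then
$$
3\,\mathcal N^2+4\,K_S\cdot\mathcal N+4\,\chi(S)=0.
$$
\end{lemma}
\begin{proof}
The singular points are simple zeros of a section of $\Omega^1_S\otimes\mathcal N$, so their number is
$$
k=c_2(\Omega^1_S\otimes\mathcal N)=\chi(S)+K_S\cdot\mathcal N+\mathcal N^2.
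$$
For a foliation with non-degenerate singularities, the Baum-Bott formula (\cite{BB}, \cite[Chapter 3]{Bru}) reads $\mathcal N^2=\sum_P(\operatorname{tr}A_P)^2/\det A_P$, where $A_P$ is the linear part of a generating vector field at the singular point $P$. Here each $A_P$ is a scalar matrix, so $\mathcal N^2=4k$.
\end{proof}

\section{Resolution Sequences in Dimension Three}
Throughout this section we fix a resolution sequence \eqref{eq:sequence}, controlled or not, whose centers are points or curves. We denote by $\mathcal N_j$ the normal bundle of $\mathcal F_j$, and a tilde indicates the strict transform in $M_n$. The components of $E^j$ that do not come from $E^0$ are called \emph{exceptional}.

Each $M_j$ is a germ along the compact fiber $\Phi_j$ over the origin, and we work with small representatives. A center $Y_j$ is either a compact curve contained in $\Phi_j$, or it meets $\Phi_j$ in a finite set.

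Let $Z_j\subset M_j$ be the union of the images of $Y_j,\dots,Y_{n-1}$. It has dimension at most one, and its preimage in $M_n$ is the union of the components created by $\pi_{j+1},\dots,\pi_n$. The map $M_n\to M_j$ is an isomorphism over $M_j\setminus Z_j$, so the points outside $Z_j$ are simple regular.

\subsection{Dicriticalness of the Exceptional Components}

\begin{lemma}\label{lem:drop}
Let $D$ be a component of $E^j$ and let $L\subset D$ be an irreducible compact curve with $L\not\subset Z_j$. Then $\widetilde D\cdot\widetilde L\leq D\cdot L$. The inequality is strict if some center $Y_i$, $i\geq j$, lies in the strict transform of $D$ and meets that of $L$.
\end{lemma}
\begin{proof}
Let $D_i,L_i$ be the strict transforms in $M_i$ and put $S=\pi_{i+1}^{-1}(Y_i)$. We have $\pi_{i+1}^*D_i=D_{i+1}+\epsilon S$, where $\epsilon=1$ if $Y_i\subset D_i$ and $\epsilon=0$ otherwise. Thus
$$
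D_{i+1}\cdot L_{i+1}=D_i\cdot L_i-\epsilon\,S\cdot L_{i+1}.
$$
Since $L_{i+1}\not\subset S$, the number $S\cdot L_{i+1}$ is non-negative, and it is positive when $Y_i$ meets $L_i$.
\end{proof}

\begin{proposition}\label{prop:dicritical}
Every exceptional component is dicritical.
\end{proposition}
\begin{proof}
Let $S$ be the exceptional divisor of $\pi_j$, and choose a projective line $L\not\subset Z_j$ in a fiber of $\pi_j$. Then $\widetilde S\cdot\widetilde L\leq S\cdot L=-1$, so $\widetilde S$ is not invariant by Lemma \ref{lem:leaf}.
\end{proof}

\subsection{Restriction to a Dicritical Component}
Let $S$ be a dicritical component of $E^j$. The restrictions of the generators of $\mathcal F_j$ form a non-zero section $\eta$ of $\Omega^1_S\otimes\mathcal N_j|_S$. After removing its possible curves of zeros, it defines the foliation $\mathcal F_j|_S$. Since the centers have normal crossings with the divisor, the map $\sigma:\widetilde S\to S$ is a composition of blowing-ups of points. Let $\Sigma\subset S$ be the finite set over which $\sigma$ is not an isomorphism, and let $\Gamma$ be the intersection of $S$ with the union of the other dicritical components of $E^j$.

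\begin{lemma}\label{lem:restriction}
The following statements hold:
\begin{enumerate}[a)]
\item The curve $\Gamma$, possibly empty or disconnected, is non-singular, disjoint from $\Sigma$ and everywhere transverse to $\mathcal F_j|_S$.
\item The form $\eta$ has a cart-wheel singularity at each point of $\Sigma$.
\item If $S\cap Z_j$ is finite, then $\mathcal F_j|_S$ has normal bundle $\mathcal N_j|_S$ and only cart-wheel singularities.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $B=\Gamma\cup(S\cap Z_j)$. By Proposition \ref{prop:dicritical}, the set $T=\sigma^{-1}(B)$ is the intersection of $\widetilde S$ with the union of the other dicritical components of $E^n$. At a point of $\widetilde S$ there are coordinates in which $\mathcal F_n$ is generated by $dx_1$ and $\widetilde S=(x_3=0)$, the only other possible dicritical component being $x_2=0$. Hence $\mathcal F_n|_{\widetilde S}$ is regular and $T$ is a non-singular curve transverse to it. We also see that $\eta$ has no zeros outside $Z_j$.

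Take $P\in\Sigma$. The compact connected curve $\sigma^{-1}(P)$ lies in the non-singular curve $T$. So it is irreducible and it is a connected component of $T$. This means that $\sigma$ is a single blowing-up over $P$ and that $P$ is isolated in $B$. In particular $P\notin\Gamma$, and a) follows from the properties of $T$.

Moreover, $\eta$ has no zeros in a punctured neighbourhood of $P$, so it generates $\mathcal F_j|_S$ at $P$. The line $\sigma^{-1}(P)$ is transverse to the transformed foliation. By \eqref{eq:transverse} and \eqref{eq:line}, the form $\sigma^*\eta$ vanishes to order two along it, and Lemma \ref{lem:order} gives b).

Finally, if $S\cap Z_j$ is finite, then $\eta$ has isolated zeros and generates $\mathcal F_j|_S$ everywhere. This foliation is regular outside $\Sigma$, which proves c).
\end{proof}

\subsection{The Last Compact Center}
This subsection contains the main step.

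\begin{proposition}\label{prop:compact}
No center is a compact curve. Consequently $Z_j\cap\Phi_j$ is finite for every $j$.
\end{proposition}
\begin{proof}
Suppose otherwise and let $Y=Y_j$ be the last center that is a compact curve. Consider the ruled surface $S=\pi_{j+1}^{-1}(Y)$, and put $e=\chi(Y)\leq2$, so that $\chi(S)=2e$. By the choice of $j$, the set $S\cap Z_{j+1}$ is finite. By Lemma \ref{lem:restriction} c), the foliation $\mathcal F_{j+1}|_S$ has normal bundle $\mathcal N=\mathcal N_{j+1}|_S$ and only cart-wheel singularities. Let $L$ be a fiber of $S$ avoiding them. We have $m=\mathcal N\cdot L\geq1$ by \eqref{eq:line} and Lemma \ref{lem:order}. Hence $L$ is not invariant, by Lemma \ref{lem:leaf} applied in $S$, and \eqref{eq:transverse} gives $m\geq2$.

Since $Y\subset\Phi_j$, there is an exceptional component $D$ of $E^j$ containing $Y$. Its strict transform $D'$ cuts $S$ transversely along a section $C\subset\Gamma$. \emph{Every exceptional component that meets $Y$ contains $Y$}: otherwise it would contribute a fiber to $\Gamma$, and this fiber would cross $C$, against Lemma \ref{lem:restriction} a). Let us compute in two ways the self-intersection $c$ of $C$ in $S$.

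First, $\mathcal N\cdot C=e$ by Lemma \ref{lem:restriction} a) and \eqref{eq:transverse}. The curves $C$ and $L$ generate the numerical classes of $S$, and intersecting with them we find
$$
\mathcal N\equiv mC+(e-mc)L,\qquad -K_S\equiv 2C+(e-c)L.
$$
Thus $\mathcal N^2=m(2e-mc)$ and $-K_S\cdot\mathcal N=2e+m(e-c)$. Substituting in Lemma \ref{lem:BB} and dividing by $m$, we obtain
\begin{equation}\label{eq:first}
2e=(3m-4)\,c.
\end{equation}

Second, let $s$ be the self-intersection of $Y$ in $D$. The pair $(D',C)$ is isomorphic to $(D,Y)$, so $S\cdot C=s$ and $c=D'\cdot C=D\cdot Y-s$. The adjunction formula gives $-e=(K_{M_j}+D)\cdot Y+s$. Therefore
\begin{equation}\label{eq:second}
c=e+2\,D\cdot Y+K_{M_j}\cdot Y.
\end{equation}

By \eqref{eq:first} and \eqref{eq:second}, the number $D\cdot Y$ is the same for all the exceptional components $D$ that meet $Y$. This number is negative. Indeed, some $\pi_i$ with $i\leq j$ contracts the image of $Y$ from a curve to a point. The exceptional divisor of $\pi_i$ has negative degree on that curve, so its total transform in $M_j$ has negative degree on $Y$.

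The class $K_{M_j}$ is represented by the Jacobian divisor of $M_j\to M_0$, which is effective and exceptional. Hence $K_{M_j}\cdot Y\leq0$, and \eqref{eq:second} gives $c\leq e-2\leq0$. Since $m\geq2$, Equation \eqref{eq:first} yields the contradiction
\[
2e=(3m-4)\,c\leq2c\leq2e-4.\qedhere
\]
\end{proof}

\subsection{Invariant Components}

\begin{proposition}\label{prop:invariant}
Let $D$ be an invariant component of $E^0$, with strict transforms $D_j\subset M_j$. If $Y_j$ meets $D_j$, then $Y_j\subset D_j$.
\end{proposition}
\begin{proof}
Let $j$ be the last index for which this fails. Then $Y_j$ is a curve transverse to $D_j$ at a point $P\in\Phi_j$. The line $L=\pi_{j+1}^{-1}(P)$ lies in $D_{j+1}=\pi_{j+1}^*D_j$, and $D_{j+1}\cdot L=0$. By Proposition \ref{prop:compact} we have $L\not\subset Z_{j+1}$, and by Lemma \ref{lem:leaf} we have $\widetilde D\cdot\widetilde L=0$. So equality holds in Lemma \ref{lem:drop}.

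A later center meeting the strict transform of $L$ would lie in that of $D$, by the choice of $j$, and would make the inequality strict. Hence there is no such center, and $\mathcal F_{j+1}$ is regular along $L$. Now Lemma \ref{lem:leaf} gives $\mathcal N_{j+1}\cdot L=0$, whereas $\mathcal N_{j+1}\cdot L\geq1$ by \eqref{eq:line} and Lemma \ref{lem:order}.
\end{proof}

\section{Radial Foliated Spaces are Open Books}
In this section we prove Theorem \ref{main}. Let $\omega$ be a generator of $\mathcal F_0$.

\subsection{A Cart-Wheel Section}

\begin{proposition}\label{prop:section}
If $\mathcal M_0$ is radial and singular, there is a germ of non-singular surface $\Delta$ containing $E^0_{\operatorname{dic}}$ such that $\omega|_\Delta$ has a cart-wheel singularity at the origin.
\end{proposition}
\begin{proof}
Take a controlled resolution sequence as in Remark \ref{rk:adjusted}.

Suppose first that $E^0$ has a dicritical component $\Delta$ with $\Delta\cap Y_0=\{\mathbf 0\}$. Then $\pi_1$ induces the blowing-up of the origin of $\Delta$, so Lemma \ref{lem:restriction} applies to $S=\Delta$ with $\mathbf 0\in\Sigma$. By a), there is no other dicritical component in $E^0$. By b), the form $\omega|_\Delta$ has a cart-wheel singularity.

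This covers the case when $Y_0$ is a curve, because the control component is dicritical by Proposition \ref{prop:invariant}. The only case left is $Y_0=\{\mathbf 0\}$ and $E^0_{\operatorname{dic}}=\emptyset$. Then $S=\pi_1^{-1}(\mathbf 0)$ is a projective plane and $\mathcal N_1|_S=\mathcal O(m)$, with $m$ as in \eqref{eq:line}. By Proposition \ref{prop:compact} and Lemma \ref{lem:restriction} c), we can apply Lemma \ref{lem:BB}, which reads
$$
3m^2-12m+12=0.
$$
Hence $m=2$. By Lemma \ref{lem:order}, the linear part of $\omega$ is $ydz-zdy$ in suitable coordinates $x,y,z$, and we take $\Delta=(x=0)$.
\end{proof}

\subsection{End of the Proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1) and take $\Delta$ as in Proposition \ref{prop:section}. Write $d\omega=i_\xi\Omega$, where $\Omega$ is a holomorphic volume form and $\xi$ is a vector field. Since $d\omega|_\Delta$ does not vanish at the origin, $\xi$ is non-singular and transverse to $\Delta$. We have $i_\xi d\omega=0$, and integrability gives $i_\xi\omega=0$. So the Lie derivative of $\omega$ along $\xi$ is zero. In coordinates with $\xi=\partial/\partial x$ and $\Delta=(x=0)$, it follows that
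$$
\omega=a(y,z)dy+b(y,z)dz.
$$
The linear part of $b\,\partial/\partial y-a\,\partial/\partial z$ is a non-zero scalar matrix. By Poincar\'e's theorem \cite[\S5]{IY}, such a vector field is holomorphically linearizable. Thus, after a change of the coordinates $y,z$, the foliation $\mathcal F_0$ is generated by $ydz-zdy$, and we still have $E^0_{\operatorname{dic}}\subset(x=0)$.

The map $[y:z]$ is constant on each invariant component of $E^0$, away from the axis $y=z=0$. Such a component is therefore a plane containing the axis. By normal crossings there are at most two of them, and a linear change in $y,z$ puts them inside $(yz=0)$. This proves (2).

Conversely, assume (2). Blow up the origin and then the strict transform of the axis. Both blowing-ups are admissible, and the control condition holds because the first center is a point. In each of the four standard charts, one of the functions $z/y$, $y/z$ is a coordinate, its differential generates the foliation, and the divisor is a union of coordinate planes. Hence all the points are simple regular and $\mathcal M_0$ is radial.
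\end{proof}

\end{document}
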